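# Scheduling with Testing under Arbitrary Upper Limits

Claude

*Autonomous unpublished manuscript*

### Tight Results for the Deterministic and Randomized Settings

**Abstract.** In scheduling with testing, a job can be run for a known upper limit of time, or it can first be tested, which reveals a possibly shorter processing time. Dürr, Erlebach, Megow and Meißner introduced this model with unit-time tests. They left gaps for both the deterministic and the randomized competitive ratio of total completion time minimization on one machine. Tight bounds have so far been known only asymptotically, and only when all upper limits are equal.

We close both gaps. The optimal randomized ratio is $(27+6\sqrt3)/23\approx1.6258$, and the optimal deterministic ratio is $(1+\sqrt{3+2\sqrt5})/2\approx1.8668$. Our algorithms attain these ratios on every instance, with no additive term.

For arbitrary test times and weights, we improve the randomized ratio from $2.1523$ to $16/9$. We also determine the optimal randomized ratio of this general model, approximately $1.6304$, when an additive term proportional to the total weighted job size is allowed.

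## 1 Introduction

A scheduler can often buy information about its jobs before committing to a schedule. Optimization with *explorable uncertainty* asks when this is worth the price.

The basic scheduling model of this kind is due to Dürr et al. [7]. Job $j$ can be run untested in time $u_j$. Alternatively, the machine spends one time unit testing it, learns a value $p_j\le u_j$, and may later execute it in time $p_j$. The total completion time is compared with that of a scheduler who knows all $p_j$.

The model has since been extended to job-dependent test times, weights, parallel machines, obligatory tests and, by Damerius et al. [5], testing budgets. Its own competitive ratio has remained open. The best algorithms are still those of [7], with ratios $2$ (deterministic) and $1.7453$ (randomized).

### 1.1 Our Contributions

We call the model of [7] the *unit model*. The *general model* allows arbitrary test times and weights. Let $\alpha\approx0.3782$ be the real root of $16\alpha^3+3\alpha=2$, and put

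$$\rho=\frac{27+6\sqrt3}{23},\qquad c=\frac{1+\sqrt{3+2\sqrt5}}2,\qquad \rho_g=\frac1{2\alpha-\alpha^2}.$$

| Setting | Previous LB | Previous UB | This paper |
|---|---|---|---|
| Unit, randomized | $\rho\approx1.6258$ [7] | $1.7453$ [7] | **exactly $\rho$** (Thm. 1) |
| Unit, deterministic | $c\approx1.8668$ [13] | $2$ [7] | **exactly $c$** (Thm. 2) |
| General, randomized | $\rho$ [7] | $2.1523$ [4, 11] | between $\rho_g$ and $16/9$ (Thm. 3) |
| Same, with additive term | $\rho$ [7] | $2.1523$ [4, 11] | **exactly $\rho_g\approx1.6304$** (Thm. 3) |
| General, randomized, identical machines | – | $2.5110$ [4] | at most $20/9$ (Cor. 11) |

The new part of Theorems 1 and 2 is the upper bound. We include short proofs of the two known lower bounds.

**Paper Organization.** Section 2 fixes notation and Section 3 outlines the arguments. Section 4 presents the optimal randomized algorithm, with details in Appendix A. Appendices B, C and D treat the deterministic setting, the general model and the lower bounds.

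### 1.2 Related Work

**Explorable Uncertainty.** The adversarial query model goes back to Kahan [9], and its stochastic counterpart to Weitzman [14]. We charge a tested job the maximum of a threshold and its revealed value. This resembles the analysis of Weitzman's rule by Kleinberg, Waggoner and Weyl [10], although we have no prior distribution.

**Scheduling with Testing.** Dürr et al. [7] proved lower bounds of $1.8546$ (deterministic) and $\rho$ (randomized). They also attained the ratio $c$ when all $u_j=u$ and all $p_j\in\{0,u\}$.

The closest work to ours is by Rozhoň [13], who determined the asymptotic deterministic and randomized ratios for every common upper limit $u$. Their maxima over $u$ are $c$ and $\rho$. His randomized algorithm learns the distribution of processing times from a sample. Our algorithm for the unit model does no learning.

Albers and Eckl [1] introduced job-dependent test times. Liu et al. [11] obtained the ratios $2.3166$ (deterministic) and $2.1523$ (randomized), which Buld and Schulz [4] extended to weights. These papers order operations by priorities, as we do. Obligatory tests are studied in [3, 6, 13]. For the budgeted model of [5], the offline uniform-cost case was resolved by Armbruster et al. [2].

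## 2 Preliminaries

Job $j\in[n]$ has a known test time $t_j>0$, upper limit $u_j>0$ and weight $w_j>0$, and a hidden processing time $p_j\in[0,u_j]$. In the unit model, $t_j=w_j=1$. An *operation* is a test or an execution. Operations cannot be interrupted, but an execution need not directly follow its test. The objective is $\sum_jw_jC_j$.

An algorithm is *$\lambda$-competitive* if $\mathbb E[\mathrm{ALG}]\le\lambda\,\mathrm{OPT}$ on every fixed instance. We write $z^+=\max(z,0)$ and $z^-=\max(-z,0)$. Integrals without limits range over $r\in[0,\infty)$.

From now on, we divide $t_j,u_j,p_j$ by $w_j$. Thus an operation of job $j$ of *length* $z$ takes time $w_jz$. The *size* of job $j$ is $s_j=\min(u_j,t_j+p_j)$. Put $S=\sum_jw_j^2s_j$, which is the total weighted size in the original units.

Let $D_{jj}$ be the total length of the operations of $j$. For $i\ne j$, let $D_{ij}$ be the length of the operations of $i$ performed before $j$ completes, plus the same quantity with $i$ and $j$ exchanged. For a schedule without idle time, and by Smith's rule for the optimum,

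$$\mathrm{ALG}=\sum_{i\le j}w_iw_jD_{ij},\qquad \mathrm{OPT}=\sum_{i\le j}w_iw_j\min(s_i,s_j).\tag{1}$$

## 3 Overview of Techniques

### 3.1 Randomized Setting

**Theorem 1.** *The unit model has a $\rho$-competitive randomized algorithm, and no smaller ratio is possible.*

Every job draws one random threshold. This threshold decides whether the job is tested, when it is tested, and whether its execution is postponed. The expected delay of a pair of jobs then becomes an integral over priority levels.

Some pairs have a ratio larger than $\rho$, so a pair-by-pair comparison fails. Instead, we spread each size $s_j$ over the levels and show that each pair's slack at a level is at least a product $h_ih_j$. These products sum to a square, up to diagonal terms. We obtain the threshold distribution by requiring this square to vanish on the lower-bound instance at every level.

### 3.2 Deterministic Setting

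**Theorem 2.** *The unit model has a $c$-competitive deterministic algorithm, and no smaller ratio is possible.*

As in the equal-limit algorithms of [7, 13], the jobs in an initial segment of the test order are executed immediately, whatever their tests reveal. We sort the jobs by upper limit and end this segment where the sorted limits cross a decreasing line. With the right slope, the loss from shortening the segment is offset by the effect of the larger limits on the optimum.

### 3.3 Arbitrary Test Times and Weights

**Theorem 3.** *In the general model:*

1. *There is a $16/9$-competitive randomized algorithm.*
2. *For every $\epsilon>0$, some randomized algorithm satisfies $\mathbb E[\mathrm{ALG}]\le(\rho_g+\epsilon)\mathrm{OPT}+O_\epsilon(S)$.*
3. *No randomized algorithm satisfies $\mathbb E[\mathrm{ALG}]\le\lambda\,\mathrm{OPT}+O(S)$ with $\lambda<\rho_g$, even for unit weights.*

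Part 1 applies the method of Theorem 1 to uniformly distributed thresholds. Part 2 learns thresholds by sampling, following [13], and reduces the analysis of all scales to one inequality for a concave function. Since $\rho_g>\rho$, job-dependent test times make the problem strictly harder.

## 4 Randomized Setting for the Unit Model

### 4.1 Threshold Schedules and Certificates

This subsection applies to the general model.

**Definition 4.** Given thresholds $\tau_j\ge0$, the *threshold schedule* assigns priorities as follows.

- If $\tau_j\ge u_j$, job $j$ is run untested with priority $u_j$.
- Otherwise, it is tested with priority $\tau_j$ and executed with priority $\max(\tau_j,p_j)$.

The machine always performs an available operation of least priority, breaking ties by job index.

This is an online rule, and it performs operations in nondecreasing order of priority. Put

$$R_j=\min(u_j,\max(\tau_j,p_j)),\qquad \varepsilon_j=\mathbb 1[\tau_j<u_j]\,\bigl(t_j-(\tau_j-p_j)^+\bigr).$$

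In every case, the work of job $j$ amounts to a length $R_j$ at priority $R_j$, plus a signed correction $\varepsilon_j$ at priority $\tau_j$.

Suppose the thresholds are independent, with densities $f_j$ and tails $y_j(r)=\Pr[\tau_j>r]$. At *level* $r$, define

$$(n_j,e_j)=\begin{cases}(1,\ t_jf_j)&\text{if }r<p_j\quad(j\text{ is long}),\\ (y_j,\ (t_j+p_j-r)f_j)&\text{if }p_j\le r<u_j\quad(j\text{ is short}),\\ (0,0)&\text{if }r\ge u_j\quad(j\text{ is finished}).\end{cases}$$

**Lemma 5.** *We have $\mathbb ED_{jj}=\int(n_j+e_j)$ and, for $i\ne j$, $\mathbb ED_{ij}=\int(n_in_j+n_ie_j+n_je_i)$.*

A *$\lambda$-certificate* consists of functions $x_j(r)\ge0$ and $h_j(r)$ such that

- **(C1)** $n_in_j+n_ie_j+n_je_i+h_ih_j\le\lambda\min(x_i,x_j)$ for all $i\ne j$ at almost every level;
- **(C2)** $\int x_j\le s_j$ for all $j$.

Integrating (C1), and using (C2) and (1), gives

$$\mathbb E[\mathrm{ALG}]-\lambda\,\mathrm{OPT}\le\sum_jw_j^2(\mathbb ED_{jj}-\lambda s_j)-\int\sum_{i<j}w_iw_jh_ih_j.\tag{2}$$

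**Observation 6.** *At a level where $n_j+e_j\le\sqrt\lambda$ for all $j$, condition (C1) holds with*

$$h_j=\min(-e_j,n_j),\qquad x_j=(n_j+e_j)^+/\sqrt\lambda\in[0,1].$$

Indeed, $e_j\le-h_j$, so the left side of (C1) is at most $(n_i-h_i)(n_j-h_j)=\lambda x_ix_j$.

### 4.2 The Algorithm

Define

$$\kappa=\sqrt3-1,\qquad \sigma=\sqrt\rho-1\approx0.27505,\qquad y_*=\sigma/\kappa\approx0.37573,$$

$$u_*=\frac{\sqrt3}{\kappa}=1+\frac1\kappa\approx2.36603,\qquad A=\frac{2\sqrt3}{\kappa^2}\approx6.46410,\qquad B=\frac{(\rho-1)A}2\approx2.02246.$$

For $\xi\in[0,1]$, let

$$Q(\xi)=\begin{cases}\dfrac{\xi(A+\xi/2)}{B-\xi(1-\xi)}&\text{if }\xi\le1-y_*,\\[2mm] u_*+(\xi-1+y_*)/\sigma&\text{otherwise.}\end{cases}$$

> **Algorithm 1.** Draw $\xi_1,\dots,\xi_n$ independently and uniformly from $[0,1]$. Run the threshold schedule with $\tau_j=Q(\xi_j)$.

Write $F$, $f$ and $y=1-F$ for the distribution function, density and tail of a threshold.

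**Lemma 7.** *The function $Q$ is continuous and increasing, and $Q(1-y_*)=u_*$. For all $r\ge0$,*

$$\min(1,r/3.83)\le F(r)\le0.313\,r.\tag{3}$$

*For $0<r<u_*$, the equation $\kappa^2h^2=\rho-1-2f$ defines a number $h=h(r)>0$. Moreover:*

- *(a) $\sqrt3h^2=yfr+F(y+f-fr)\ge yfr$, and $\kappa h^2\le0.21$.*
- *(b) The function $\chi=y^2+2yf(1-r)+h^2$ is nonnegative.*
- *(c) $\int_0^r\chi=1+(r-1)y^2+(F^2/2+rFy)/\sqrt3$, and $\int_0^{u_*}\chi=\rho$.*

On $[u_*,2u_*-1]$ we have $f=\sigma$ and $y=\sigma(2u_*-1-r)$. Beyond this interval, $f=y=0$.

### 4.3 The Certificate

At levels $r\ge u_*$ we have $n_j+e_j\le1+\sigma=\sqrt\rho$, and we use Observation 6. At levels $r<u_*$ we set

$$(x_j,h_j)=\begin{cases}(1,\ -\kappa h)&\text{if $j$ is long},\\[1mm] \left(\dfrac{\chi+(1+\kappa y)fp_j}{\rho},\ h-\dfrac{yfp_j}{h}\right)&\text{if $j$ is short},\\[2mm] (0,0)&\text{if $j$ is finished}.\end{cases}$$

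Let $H(r)=h(r)$ for $r<u_*$, and $H(r)=y_*$ otherwise.

**Lemma 8.** *These functions form a $\rho$-certificate, and $|h_j|\le H$.*

The next two lemmas control the diagonal terms. They are the reason that no additive error remains.

**Lemma 9.** *Every job satisfies $\mathbb ED_{jj}+\int Hh_j^-\le\rho s_j$.*

**Lemma 10.** *If $|h_j|\le H$ for all $j$, then $\sum_{i<j}h_ih_j\ge-H\sum_jh_j^-$.*

By Lemma 8, inequality (2) holds with $\lambda=\rho$. By Lemmas 9 and 10, its right side is nonpositive. This proves the upper bound of Theorem 1.

## 5 Conclusion

We determined both competitive ratios of the model of Dürr et al. In both settings, arbitrary upper limits are no harder than the worst common upper limit.

Two questions remain for arbitrary test times. Without an additive term, the randomized ratio lies between $\rho_g$ and $16/9$. The deterministic ratio lies between $c$ and $2.3166$.

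## A Omitted Details from Section 4

**Proof of Lemma 5.** We have $D_{jj}=R_j+\varepsilon_j$. For $i\ne j$, almost surely

$$D_{ij}=\min(R_i,R_j)+\varepsilon_i\mathbb 1[\tau_i<R_j]+\varepsilon_j\mathbb 1[\tau_j<R_i].$$

Now $n_j(r)=\Pr[R_j>r]$, and $e_j(r)$ is $f_j(r)$ times the value of $\varepsilon_j$ at $\tau_j=r$. Take expectations and use independence. ∎

**Proof of Lemma 7.** Since $\rho=(1+\kappa y_*)^2$ and $\rho-1=2/(3\sqrt3-2)$, the number $y_*$ is a root of

$$P(y)=(8\sqrt3-13)y^2+(11-5\sqrt3)y-1.$$

On the first branch of $Q$, the equation $r=Q(F)$ is equivalent to

$$\frac{\sqrt3}{\kappa^2}\bigl((\rho-1)r-2F\bigr)=\frac{F^2}2+rFy.\tag{4}$$

Substitute $r=u_*$, $y=y_*$ and $\rho=(1+\kappa y_*)^2$. The left side minus the right side becomes $(2+\sqrt3)P(y_*)/\kappa^2=0$. Hence $Q(1-y_*)=u_*$.

On this branch,

$$f=\frac1{Q'(F)}=\frac{(B-Fy)^2}{AB+BF-(A+\frac12)F^2}\ge\frac{1.772^2}{13.23}>0.237.\tag{5}$$

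Also $r/F=(A+F/2)/(B-Fy)\le3.83$, because $F<5/8$. Differentiating (4) gives

$$\frac{\sqrt3}{\kappa^2}(\rho-1-2f)=Fy+f\bigl(F+r(y-F)\bigr).\tag{6}$$

Since $y-F>-1/4$ and $r\le3.83F$, the right side is at least $Fy>0$. So $h$ is well defined, $\sqrt3h^2\ge Fy$, and $f<(\rho-1)/2<0.313$. As $1/3.83<\sigma<0.313$, inequality (3) follows.

Equation (6) is the identity in (a), and (5) gives $\kappa h^2=(\rho-1-2f)/\kappa\le0.21$. To finish (a) and (b), we show that $f(r)\cdot(r-1)\le y$ and $\chi\ge0$.

*Case $F\le1/2$.* Here $r<2$, so $(r-1)f<0.313<y$. Moreover, $\chi\ge y(y+F/\sqrt3-0.626)>0$.

*Case $F\ge1/2$.* By (5), $f$ is increasing in this range. At $r=u_*$, the linear equation (6) has the unique solution $f=\sigma$, for which both sides equal $\sqrt3y_*^2$. Hence $f\le\sigma$. This gives $(r-1)f\le y_*\le y$ and $h\ge y_*$, so $\chi\ge(y-y_*)^2\ge0$.

The first formula in (c) follows from (4) and $\frac{d}{dr}\bigl((r-1)y^2\bigr)=y^2+2yf(1-r)$. At $u_*$ its value is

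$$1+\frac{y_*}\kappa+\frac{(1-y_*)^2}{2\sqrt3}=(1+\kappa y_*)^2-\frac{P(y_*)}{2\sqrt3}=\rho.\qquad∎$$

**Proof of Lemma 8.** At levels $r\ge u_*$, condition (C1) holds by Observation 6, and $-\sigma\le h_j\le y_*$.

Fix $r<u_*$. A short job has $p_j\le r$, so Lemma 7(a) gives $-\kappa h\le h_j\le h$. Lemma 7(b) gives $x_j\ge0$. Thus $|h_j|\le H$, and (C1) holds whenever one of the jobs is finished. Three cases remain.

*Both jobs are long.* The left side of (C1) is $1+2f+\kappa^2h^2=\rho$.

*Job $i$ is long and job $j$ is short.* The left side is

$$y+yf+(1+p_j-r)f-\kappa hh_j.$$

By the identity in Lemma 7(a), this equals $\rho x_j$. It is also at most $1+2f+\kappa^2h^2=\rho$. So every short job has $x_j\le1$, and (C1) holds.

*Both jobs are short, with $p_i\le p_j$.* The left side is

$$\chi+\frac{y^2f^2p_ip_j}{h^2}\le\chi+\sqrt3\,yfp_i\le\rho x_i=\rho\min(x_i,x_j).$$

Here we used $yfp_j\le\sqrt3h^2$ and $\sqrt3y\le1+\kappa y$.

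We turn to (C2). Since $x_j\le1$ and $x_j$ vanishes from $u_j$ on, we have $\int x_j\le u_j$. Write $p=p_j$. It remains to prove $\int_p^\infty x_j\le1$. By nonnegativity, we may take $u_j=\infty$.

If $p\ge u_*$, the integral is at most $(u_*-1)(y_*+\sigma)<1$.

Let $p<u_*$. On $[u_*,2u_*-1]$ we have $n_j+e_j=\sigma(2u_*+p-2r)$, so $\int_{u_*}^\infty x_j\le\sigma p^2/(4\sqrt\rho)$. Since $\int_0^{u_*}\chi=\rho$, we are done if $p=0$. For $p>0$, it suffices to show

$$\frac1p\int_0^p\chi\ \ge\ \int_p^{u_*}(1+\kappa y)f+\frac{\sigma\sqrt\rho}4\,p.\tag{7}$$

Put $F=F(p)$. By Lemma 7(c) and $F/p\ge0.26$, the left side of (7) is

$$(1-F)^2+\frac{F(1-F)}{\sqrt3}+\frac Fp\Bigl(2-F+\frac F{2\sqrt3}\Bigr)\ge1.52-1.62F+0.42F^2.$$

Since $p\le3.83F$, the right side is at most

$$\int_F^{1-y_*}(\sqrt3-\kappa\xi)\,d\xi+0.34F\le0.94-1.39F+0.37F^2.$$

As $0\le F\le1$, this proves (7). ∎

**Proof of Lemma 9.** Below $u_*$ we have $Hh_j^-\le\kappa h^2\le0.21$. There, $h_j<0$ requires $r<p_j$ or $yfp_j>h^2\ge yfr/\sqrt3$.

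From $u_*$ on, $Hh_j^-\le y_*\sigma<0.21$. There, $h_j<0$ requires $p_j>r-1\ge r/\sqrt3$. Therefore

$$\int Hh_j^-\le0.21\min(u_j,\sqrt3\,p_j).$$

Next, $\mathbb ED_{jj}=F(u_j)(1+p_j)+y(u_j)u_j$. If $s_j=u_j$, this is at most $u_j+F(u_j)\le1.313u_j$. The total is then at most $1.53s_j$.

If $s_j=1+p_j$, then (3) gives

$$\mathbb ED_{jj}\le s_j+y(u_j)(u_j-1)\le s_j+\frac{2.83^2}{4\cdot3.83}\le s_j+0.53.$$

The total is at most $s_j+0.53+0.37p_j\le1.53s_j$. ∎

**Proof of Lemma 10.** The function $\sum_{i<j}h_ih_j+H\sum_jh_j^-$ is affine in each variable on $[-H,0]$ and on $[0,H]$. So it has a minimizer in $\{-H,0,H\}^n$. At such a point, let $d$ be the number of positive entries minus the number of negative ones. The value is $H^2(d^2-d)/2\ge0$. ∎

## B Deterministic Setting for the Unit Model

Put $\gamma=c-1$, $\beta=1/c^2\approx0.28696$ and $q_*=\beta/\gamma\approx0.33107$. The number $\varphi=c\gamma$ is the golden ratio.

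> **Algorithm 2.**
> 1. Run all jobs with $u_j<c$ untested, in nondecreasing order of $u_j$.
> 2. Let $n$ now count the remaining jobs, numbered so that $u_1\le\dots\le u_n$. Call job $i$ *early* if $u_i\le v_i:=c+\frac12-\frac{i-1/2}{2\beta n}$.
> 3. Test these jobs in order. Execute job $i$ immediately if it is early or if $p_i\le\min(1,u_i-1)$. Otherwise, defer it.
> 4. Execute the deferred jobs, shortest first.

Step 1 is from [7], and the cutoff $\min(1,u_i-1)$ is from [13].

Every term of (1) that involves a job from Step 1 satisfies $D_{ij}=\min(u_i,u_j)\le c\min(s_i,s_j)$, because $s_j\ge\min(u_j,1)$. We therefore ignore these jobs. For the others, $D_{ii}=1+p_i$, and for $i<j$,

$$D_{ij}=\begin{cases}1+p_i&\text{if $i$ is not deferred},\\ 2+p_j&\text{if only $i$ is deferred},\\ 2+\min(p_i,p_j)&\text{if both are deferred}.\end{cases}\tag{8}$$

The early jobs form a prefix $1,\dots,k$. Put $b=k/n$ and $v=\max(u_k,v_{k+1})$, with $u_0=c$. Then $c\le v\le c+\frac12$ and $v_{k+1}\le v\le v_k$. Early jobs have $u_i\le v$, and the others have $u_i\ge v$. Moreover,

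$$\hat b:=2\beta\bigl(c+\tfrac12-v\bigr)\quad\text{satisfies}\quad|\hat b-b|\le\frac1{2n}.\tag{9}$$

### B.1 Properties of a Worst-case Instance

Through (8), regard $\mathrm{ALG}-c\,\mathrm{OPT}$ as a function of the processing times and the deferred set. We modify these without decreasing the function.

First, raise $p_i$ to $u_i$ for every deferred job with $p_i\ge u_i-1$. This leaves OPT unchanged. All deferred jobs now have $p_i\ge1$.

Next, consider the non-deferred jobs one at a time. ALG is affine and OPT is concave in such a job's $p_i$, so we may move $p_i$ to an end of its range. For an early job this gives $p_i\in\{0,u_i\}$. For any other job it gives $p_i\in\{0,\min(1,u_i-1)\}$.

If a non-early job takes the nonzero value, declare it deferred. By (8) no delay decreases, since $p_i\le1$ and the other deferred jobs have processing times at least $1$. Then apply the raising step to it.

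We are left with three kinds of jobs:

- $an$ early jobs with $p_i=s_i=u_i$, forming a set $L$, where $a\le b$;
- $qn$ deferred jobs, none of them early, with $p_i\le s_i$ and $s_i\ge\min(v,2)$;
- jobs with $p_i=0$ and $s_i=1$.

### B.2 Bounding the Cost

Let $n\ell(r)$ count the jobs of $L$ with $u_i>r$. Let $n\pi(r)$ and $n\mu(r)$ count the deferred jobs with $p_i>r$ and with $s_i>r$, respectively. By (8),

$$\mathrm{ALG}=\frac{n(n+1)}2+\sum_{i\in L}(n-i+1)p_i+\sum_{i\text{ deferred}}(n-i)+\sum_{i\le j\text{ deferred}}\min(p_i,p_j).$$

The $m$-th last job $i$ of $L$ has $n-i+1\le n-an+m$. By sorting, the jobs counted by $\ell(r)$ are the last ones of $L$. The $m$-th deferred job has index at least $k+m$. Hence

$$2\,\mathrm{ALG}\le n^2\Bigl[1+2q(1-b)-q^2+\int\bigl(2\ell(1-a)+\ell^2+\pi^2\bigr)\Bigr]+\sum_i(1+p_i)-qn,$$

$$2\,\mathrm{OPT}=n^2\Bigl[1+\int_1^\infty(\ell+\mu)^2\Bigr]+\sum_is_i.$$

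Let $E$ be the first bracket minus $c$ times the second. Since $u_i\ge c$, every job has $cs_i-1-p_i\ge\varphi-1$. Therefore

$$\frac{2(\mathrm{ALG}-c\,\mathrm{OPT})}{n^2}\le E-\frac{\varphi-1+q}n.\tag{10}$$

**The main term.** Let $E'$ be obtained from $E$ by replacing both $\pi$ and $\mu$ with $q\,\mathbb 1[r<v]$. Since $\ell=a$ below $c$ and $\ell=0$ from $v$ on, we have $E'=E_0(a,b,q)+\int_c^v\Lambda$, where

$$E_0(a,b,q)=1-c+c(2a-a^2)+2q(1-b)+\gamma q^2-\varphi(a+q)^2,$$

$$\Lambda=2\ell(1-a-cq)-\gamma\ell^2-\gamma q^2.$$

Comparing coefficients, using $c^2=c+\varphi$ and $\varphi^2=\varphi+1$, gives

$$E_0=2q(\beta-b)-2q_*(\beta-a)-X^2,\qquad X=(c+1)\beta-ca-\gamma q.\tag{11}$$

As $a\le b$, it follows that $E_0\le2(q-q_*)(\beta-b)-X^2$. As $0\le\ell\le a$,

$$\Lambda\le\frac{((1-cq)^+)^2}{c+1}-\gamma q^2\le\gamma(2q_*-q)^2-\gamma q^2=-4\beta(q-q_*).$$

The second inequality holds because $2q_*\sqrt{c^2-1}>1$ and $\sqrt{c^2-1}<c$. Since $2\beta(v-c)=\beta-\hat b$, we obtain from (9) that

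$$E'\le2(q-q_*)(\hat b-b)-X^2\le\frac{|q-q_*|}n-X^2.\tag{12}$$

**The correction.** Levels $r\ge v$ contribute at most zero to $E$, since there $\ell=0$ and $\pi\le\mu$. If $v\le2$, then $\pi\le\mu=q$ below $v$, so $E\le E'$. In this case (10) and (12) finish the proof.

Suppose that $z=v-2>0$. Let $\Delta n$ deferred jobs have $s_i<v$. These jobs have $s_i=1+p_i$, so $\pi\le q-\Delta$ on $[v-1,v)$. Also $\mu=q$ below $2$, and $\mu\ge q-\Delta$ on $[2,v)$. Thus

$$E-E'\le-\Delta(2q-\Delta)+cz\Delta(2a+2q-\Delta)\le q\bigl(2cza-(1-cz)q\bigr)^+,$$

where we used $\Delta\le q$ and $cz\le c(c-\frac32)<0.69$.

We have $2cz\hat b=4c\beta z(c-\frac32-z)<0.073$ and $a\le\hat b+1/(2n)$. Hence

$$E-E'\le q(0.073-0.31q)^++0.69\,q/n.$$

For $q\in[0,1]$ we have $|q-q_*|+0.69q-(\varphi-1+q)\le-\frac14$. With (10) and (12), this gives

$$\frac{2(\mathrm{ALG}-c\,\mathrm{OPT})}{n^2}\le q(0.073-0.31q)^+-X^2-\frac1{4n}.$$

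The first term is below $0.005$ and vanishes for $q\ge0.24$. So we are done if $n\le50$ or $q\ge0.24$.

Otherwise $a\le\hat b+0.01<0.221$ and $q<0.24$. Then $X>0.2$, and the right side is again negative. This proves the upper bound of Theorem 2. ∎

## C Arbitrary Test Times and Weights

### C.1 A 16/9-competitive Algorithm

**Proof of Theorem 3(1).** Run the threshold schedule with independent $\tau_j$ uniform on $[0,3t_j]$. Then $e_j\le1/3$, so Observation 6 applies at every level with $\lambda=16/9$.

For (C2), clearly $\int x_j\le u_j$. A short job has $n_j+e_j=(4t_j+p_j-2r)/(3t_j)$ below $3t_j$, and $n_j+e_j=0$ afterwards. Hence $\int_{p_j}^\infty(n_j+e_j)^+\le4t_j/3$, so $\int x_j\le p_j+t_j$. In particular, $\mathbb ED_{jj}\le\frac43\int x_j\le\frac43s_j$.

We have $h_j\ge-\frac13$. Long jobs have $h_j\le0$, and short jobs have $h_j\le(n_j-e_j)/2\le\frac13$. Also, $h_j$ vanishes beyond $\min(u_j,3t_j)\le3s_j$. Therefore

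$$-\int\sum_{i<j}w_iw_jh_ih_j\le\frac12\sum_jw_j^2\int h_j^2\le\frac S6.$$

Since $\frac43+\frac16<\frac{16}9$, inequality (2) finishes the proof. ∎

**Corollary 11.** *On $m$ identical machines, the general model has a $(\frac{20}9-\frac4{9m})$-competitive randomized algorithm.*

**Proof.** Use the same priorities and, as in [4], let each free machine start an available operation of least priority. Fix $j$, and call an operation *urgent* if the one-machine schedule performs it no later than the last operation of $j$.

Once some machine idles or starts a non-urgent operation, no urgent operation waits again. Indeed, each new operation is released by a test that also frees a machine. So $j$ waits only while all machines perform urgent operations of other jobs. This gives $C_j\le C_j^{(1)}/m+(1-1/m)w_jD_{jj}$, where $C_j^{(1)}$ is its one-machine completion time. Hence

$$\mathbb E[\mathrm{ALG}]\le\frac{16}{9m}\mathrm{OPT}_1+\frac43\Bigl(1-\frac1m\Bigr)S.$$

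Preemption does not improve the offline optimum $\mathrm{OPT}_m$ on $m$ machines [12], and $\mathrm{OPT}_m\ge\mathrm{OPT}_1/m+\frac12(1-\frac1m)S$ by [8]. Together with $\mathrm{OPT}_m\ge S$, this proves the claim. ∎

### C.2 The Optimal Ratio up to an Additive Term

Define a concave function $\psi$ on $[0,1]$ by $\psi(0)=0$ and

$$\psi'(x)=\begin{cases}1&\text{if }x\le\alpha,\\ \alpha^2/x^2&\text{if }\alpha\le x\le\frac12,\\ 4\alpha^2&\text{if }x\ge\frac12.\end{cases}$$

Direct integration gives

$$\psi(1)=2\alpha,\qquad\int_0^1\psi'^2=\frac{4\alpha+16\alpha^4}3=\frac1{\rho_g},\qquad\theta\bigl(\psi(1)-\psi(\theta)\bigr)\le\alpha^2.\tag{13}$$

On the three pieces, the last product equals $\theta(2\alpha-\theta)$, $\alpha^2$ and $4\alpha^2\theta(1-\theta)$.

**Proof of Theorem 3(2).** Fix a small $\delta>0$. Let $M\in[1/\delta,2/\delta]$ be a power of $1+\delta$, and let $K=\lceil M^4/\delta^2\rceil$. Round all $t_j$ and $u_j$ up to powers of $1+\delta$. This increases OPT and $S$ by a factor of at most $1+\delta$, and the rounded instance can be simulated by idling.

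*The algorithm.* Jobs with $u_j\le t_j$ get $\tau_j=u_j$. Group the other jobs into classes by the pair $(t,v)=(t_j,\min(u_j,Mt_j))$. For a class $C$, let $G(z)$ be the weighted mean of $(z-p_j)^+$ over $C$.

At priority $t$, test $K$ independent samples from $C$, drawn proportionally to weight. Let $\tilde G$ be the resulting empirical version of $G$. Give every job of $C$ the threshold

$$\tau_C=\max\{z\in[t,v]:\tilde G(z)\le t\}.$$

Run the threshold schedule with the following tie-breaking. Samples come first. The regular tests of a class form one block in uniformly random order, and each is followed directly by the execution if $p_j\le\tau_C$. We count sampling as extra work. Repeated tests, and untested runs of sampled jobs, are simulated by padding with idle time.

*Estimation errors.* For $j\in C$, let $\eta_j=\sup_{z\le v}|\tilde G(z)-G(z)|/t$. For unclassified jobs, let $\eta_j=0$. Since $G$ is the integral of a distribution function, $\mathbb E\eta_j\le M/\sqrt K$. Put

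$$\Phi_j=\sum_iw_i\min(R_i,R_j),\qquad Z=\sum_jw_j\Phi_j,\qquad Y=\sum_jw_j\eta_j\Phi_j.$$

We always have $R_j\le Ms_j$, so $\mathbb EY\le2\delta\,\mathrm{OPT}$.

*Cost without sampling.* This cost equals $Z/2+\frac12\sum_jw_j^2R_j+\sum_jw_j\varepsilon_jW_j$, where $W_j$ is the unfinished weight at the regular test of $j$.

The weighted mean of $\varepsilon_j$ over a class is at most $(\eta_j+\delta)\tau_C$, by three cases:

- If $\tau_C<v$, then $\tilde G(\tau_C)=t$ and the mean is $t-G(\tau_C)\le\eta_jt$.
- If $\tau_C=Mt$, then $\varepsilon_j\le t\le\delta\tau_C$.
- If $\tau_C=v<Mt$, the class is run untested.

Condition on the samples. By the random order, $\mathbb EW_j=W_C+\frac12w_j\mathbb 1[p_j\le\tau_C]$ for a number $W_C$ that depends only on the class. It satisfies $0\le\tau_CW_C\le\Phi_j$ for all $j\in C$. So the conditional expected cost is at most

$$(\tfrac12+\delta)Z+Y+O_\delta(S).\tag{14}$$

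*Bounding $Z$.* Let $x_j=\min(1,s_j/R_j)$ and $J_r=\{j:R_j>r\}$, and let $N(r)$ be the weight of $J_r$. We claim that

$$\sum_{j\in J_r}w_j\psi(x_j)\ge\sum_{j\in J_r}w_j\Bigl(\frac1{\rho_g}-\eta_j\Bigr).\tag{15}$$

Unclassified jobs have $x_j=1$, and so do the jobs of $J_r$ in classes with $\tau_C\le r$. They satisfy (15) term by term.

A class with $\tau_C>r$ lies entirely in $J_r$. Put $\theta=t/\tau_C$ and $d_j=(1-p_j/\tau_C)^+$. Then

$$x_j\ge\min(1,\theta+1-d_j)\ge d_j\theta+(1-d_j).$$

The weighted mean of $d_j$ is $G(\tau_C)/\tau_C\le(1+\eta_j)\theta$. By concavity and (13), the weighted mean of $\psi(x_j)$ is at least $2\alpha-(1+\eta_j)\alpha^2$. This proves (15).

Let $T_r(x)$ be the weight of the jobs in $J_r$ with $x_j>x$. Since $\min(s_i,s_j)\ge\min(R_i,R_j)\min(x_i,x_j)$,

$$2\,\mathrm{OPT}\ge\int\!\!\int_0^1T_r^2\,dx\,dr\ge\int\!\!\int_0^1\bigl(2NT_r\psi'-N^2\psi'^2\bigr)\,dx\,dr\ge\frac Z{\rho_g}-2Y.$$

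The last step uses (13), (15) and $\int_0^{R_j}N=\Phi_j$. Hence the expectation of (14) is at most $(\rho_g+O(\delta))\mathrm{OPT}+O_\delta(S)$.

*Cost of sampling.* Let $t_C$ be the test length of class $C$. The expected weight of a sample from $C$ is at most $\omega_C=(\sum_{j\in C}w_j^2)^{1/2}$. A sample delays only jobs with $R_i\ge t_C$. By Cauchy–Schwarz for the positive semidefinite kernel $\min$, the expected cost of sampling is at most

$$KM\sum_{C,i}\omega_Cw_i\min(t_C,s_i)\le KM\sqrt{2\,\mathrm{OPT}}\,\Bigl(\sum_{C,C'}\omega_C\omega_{C'}\min(t_C,t_{C'})\Bigr)^{1/2}.$$

By the AM–GM inequality, the double sum is at most

$$\sum_C\omega_C^2t_C\sum_{C'}\sqrt{\frac{\min(t_C,t_{C'})}{\max(t_C,t_{C'})}}=O_\delta(S),$$

because each power of $1+\delta$ is the test length of $O_\delta(1)$ classes. So sampling costs at most $\delta\,\mathrm{OPT}+O_\delta(S)$. Choosing $\delta$ small enough completes the proof. ∎

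## D Lower Bounds

### D.1 Randomized Algorithms

Take $n$ jobs of unit weight with a common upper limit $u\ge\max_jt_j$. Independently, let $p_j=0$ with probability $t_j/u$, and $p_j=u$ otherwise. We may assume that an algorithm never idles and completes a job as soon as its test returns zero.

Conditioned on the past, the duration of any operation is then $u$ times the probability that it completes a job. If $k$ jobs are unfinished, its cost is therefore $u$ times the expected decrease of $k(k+1)/2$. Thus $\mathbb E[\mathrm{ALG}]\ge un(n+1)/2$, while $S=O(n)$.

**Theorem 1** (the distribution of [7]). Let $t_j=1$ and $u=u_*$. Then $s_j=u_*$ with probability $1/\sqrt3$, and $s_j=1$ otherwise. So $\mathbb E\min(s_i,s_j)=(2+u_*)/3$ for $i\ne j$. The ratio of the expected costs tends to $3u_*/(2+u_*)=\rho$.

**Theorem 3(3).** Let $u=1$. Draw the public values $t_j$ independently with density $2\alpha^2/t^4$ on $[\alpha,\frac12]$. This density has total mass $(2-16\alpha^3)/(3\alpha)=1$. Then $\Pr[s_j>x]=\psi'(x)$ for $x<1$. By (13), $\mathbb E\min(s_i,s_j)=1/\rho_g$ for $i\ne j$, and the ratio tends to $\rho_g$.

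In both cases, averaging a claimed guarantee over the distribution proves the lower bound. ∎

### D.2 Deterministic Algorithms

We reprove the lower bound of [13]. Take $n$ jobs with $u_j=c$. A job run untested gets $p_j=0$. Let $n'$ be $n$ minus the number of jobs run untested so far. Tests return $c$ until the first moment at which at least $n'/\varphi$ tests have been made. At that moment, freeze $n'$ and give all untouched jobs $p_j=0$.

A pair containing a job run untested before this moment has $D_{ij}\ge c=c\min(s_i,s_j)$. Of the other $n'$ jobs, suppose that $an'$ have been tested and executed, and $qn'$ have only been tested. Then $(a+q)n'=n'/\varphi+O(1)$. A pair of these $n'$ jobs has delay at least

- $1+c$ if it contains an executed job;
- otherwise $2+c$, $2$ or $1$, according as two, one or none of its jobs have been tested.

Summing gives

$$2(\mathrm{ALG}-c\,\mathrm{OPT})\ge n'^2E_0(a,a,q)-O(n).$$

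When $a+q=1/\varphi=\beta+q_*$, identity (11) gives $E_0(a,a,q)=(\beta-a)^2\ge0$. The rounding error in $a+q$ changes $n'^2E_0$ by $O(n)$. Hence $\mathrm{ALG}\ge c\,\mathrm{OPT}-O(n)$. Since $\mathrm{OPT}\ge n^2/2$, this completes the proof of Theorem 2. ∎
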